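\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\M{{\mathfrak M}}
\def\F{{\mathcal F}}
\def\pp{{\mathcal P}}
\def\epsilon{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\spann}{span}

\title{Mixing and existence theorems in linear chaos\\ via translations of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Shkarin's criterion: a continuous linear
operator $T$ on a topological vector space $X$ is mixing if the spaces
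$(T-\lambda I)^n(X)\cap\ker(T-\lambda I)^n$ with $n\in\N$ and
$|\lambda|=1$ span a dense subspace. The usual proof obtains the
required vectors by inverting a matrix of reciprocal factorials and
estimating the solution of a linear system. We treat a Jordan block as
a translation of polynomials and write the vectors down by a one-line
formula. The formula works unchanged in several variables, so it also
gives a short proof of Shkarin's theorem on the existence of
hereditarily hypercyclic uniformly continuous $k$-parameter groups.
Both theorems are proved in full generality.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is $\R$ or $\C$, and topological vector spaces are
Hausdorff spaces over $\K$, not necessarily locally convex. We put
$\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. The continuous linear maps
from $X$ to $Y$ form the space $L(X,Y)$, with the abbreviations
$L(X)=L(X,X)$ and $X'=L(X,\K)$. Complete metrizable topological vector
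spaces are called $\F$-spaces. The Euclidean norm of $z\in\K^k$ is
written $|z|$.

\subsection{Notation and Definitions}

A family $\{T_a\}$ in $L(X)$ is {\it universal} if $\{T_ax\}$ is dense
in $X$ for some $x\in X$, which is then called a universal vector. Let
$G$ be $\Z_+$ or $\K^k$, and let $\{T_z\}_{z\in G}\subset L(X)$ be an
operator semigroup, so that $T_0=I$ and $T_{z+w}=T_zT_w$. It is {\it
mixing} if, given non-empty open sets $U,V\subseteq X$, the set
$T_z(U)$ meets $V$ as soon as $|z|$ is large enough. It is {\it
hereditarily hypercyclic} if $\{T_{z_m}:m\in\Z_+\}$ is universal
whenever $|z_m|\to\infty$. It is {\it uniformly continuous} if some
neighborhood $U$ of zero has the property that $T_wx\to T_zx$ uniformly
in $x\in U$ as $w\to z$, for every $z\in G$. For a single operator $T$
the first two terms refer to $\{T^m\}_{m\in\Z_+}$. These conventions
agree with those of \cite{shk}.

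\subsection{Results}

Salas \cite{sal} discovered that $I+B$ is hypercyclic for every
unilateral backward weighted shift $B$, and Grivaux \cite{gri} showed
that such operators are mixing. Desch, Schappacher and Webb \cite{dsw}
dealt with the semigroups $e^{tB}$. The next statement is the general
form of the Salas theorem obtained by Shkarin
\cite[Theorem~1.18]{shk}. Its case $\lambda=1$ is also known as the
Grivaux--Shkarin theorem, see \cite[Theorem~2.2]{bm}.

\begin{theorem}\label{main}
Suppose that $T$ is a continuous linear operator on a topological
vector space $X$ and that
$$
\Lambda(T)=\spann\bigcup_{n\in\N,\ \lambda\in\K,\ |\lambda|=1}
\bigl((T-\lambda I)^n(X)\cap\ker(T-\lambda I)^n\bigr)
$$
is dense. Then $T$ is mixing. When $X$ is a separable metrizable Baire
space, $T$ is moreover hereditarily hypercyclic.
\end{theorem}

Results of this kind lie behind the existence of hypercyclic operators
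on all separable infinite dimensional Banach spaces (Ansari \cite{ans},
Bernal-Gonz\'alez \cite{ber}) and Fr\'echet spaces (Bonet and Peris
\cite{bp}). The general existence theorem of \cite{shk} is Theorem~1.3
there. We prove it in the wider form which Shkarin gave it in
\cite[Theorem~1.4]{shk2}.

\begin{theorem}\label{exist}
Suppose that a topological vector space $X$ has the following two
properties:
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{exist}.1)] some $R\in L(Y,X)$, where $Y$ is a separable
$\F$-space, has dense range;
\item[\rm(\ref{exist}.2)] the kernel of some continuous seminorm $p$ on
$X$ has infinite codimension.
\end{itemize}
Then, for every $k\in\N$, $X$ carries a uniformly continuous operator
group $\{T_z\}_{z\in\K^k}$ which is mixing and hereditarily
hypercyclic. Each map $z\mapsto T_zx$ is the sum of an everywhere
convergent power series, and is holomorphic if $\K=\C$.
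\end{theorem}

\begin{remark}\label{classM}
Theorem~1.3 of \cite{shk} concerns the class $\M$ of locally convex
spaces $X$ whose topology is not weak and which contain a sequence
$x_n\to0$ with dense span such that $\sum a_nx_n$ converges for all
$a\in\ell_1$. Theorem~\ref{exist} applies to every $X\in\M$. For
(\ref{exist}.1), take $Y=\ell_1$ and $Ra=\sum a_nx_n$. This map is
continuous because $q(Ra)\leq\|a\|_1\sup_n q(x_n)$ for each continuous
seminorm $q$. If (\ref{exist}.2) failed, each continuous seminorm would
come from a norm on a finite dimensional quotient. It would then be
dominated by the maximum of the moduli of finitely many elements of
$X'$, and the topology would be weak.
\end{remark}

The difficulty in both theorems is finite dimensional. Given a Jordan
block of size $2n$ with a unimodular eigenvalue, and vectors $u,v$ in
the span of the first $n$ basis vectors, one needs a vector near $u$
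which a given large power of the block sends near $v$. According to
Costakis and Manoussos \cite{cm}, this problem already occurs in the
work of Kuiper and Robbin \cite{kr}. In \cite{shk} it is solved in
three steps. A recursion for determinants shows that the matrix
$\{1/(i+j-1)!\}_{i,j=1}^n$ is invertible. The solution of a linear
system for $e^{zS}$, where $S$ is the nilpotent shift, is estimated
coordinate by coordinate. A similarity then leads from $e^S$ to $I+S$.
For $k$ parameters one also needs tensor products and a compactness
argument. The proofs in \cite[Chapter~2]{bm}, \cite[Chapter~8]{gp} and
\cite{shk2} rest on a matrix inversion as well.

Here all of this is replaced by formula (\ref{h}) below. No equation is
solved, and the only estimate is $|z|^{n-1}|z|^{-n}\to0$. The point is
that the earlier proofs prescribe $n$ coordinates of the vector and of
its image exactly, whereas mixing only requires them to be correct in
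the limit.

Several of our ingredients are old. The realization of a Jordan block
on polynomials is classical, and the factors in (\ref{h}) are familiar
from two-point Hermite interpolation. Chan and Shapiro \cite{cs} used
translations on spaces of entire functions to produce hypercyclic
compact perturbations of the identity. The linear space $\Sigma$ in
Section~\ref{s3} is taken from \cite{shk}, and the transfer from
$\ell_1$ along a biorthogonal system in Section~\ref{s4} is the method
of \cite{ans,ber,bp,shk}. Our contribution is the use of (\ref{h}),
which we have not found in the literature on these theorems.

\section{Translations of polynomials}\label{s2}

Fix $k\in\N$. Let $\pp$ be the space of polynomials in
$t=(t_1,\dots,t_k)$ over $\K$, and let $\pp_n$ consist of those of
total degree less than $n$. The space $\pp_n$ is finite dimensional,
and convergence in it means convergence of coefficients. It is
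invariant under the translations $\tau_zf(t)=f(t+z)$, $z\in\K^k$.

\begin{lemma}\label{key}
Let $n\in\N$ and $f,g\in\pp_n$. For $z\in\K^k\setminus\{0\}$ and
$c\in\K$ with $|c|=1$, put
\begin{equation}\label{h}
h_{z,c}=(1-s_z)^n\,f+c^{-1}s_z^n\,\tau_{-z}g,\quad\text{where}\quad
s_z(t)=\frac{t_1\overline{z_1}+\dots+t_k\overline{z_k}}{|z|^2}.
\end{equation}
Then $h_{z,c}\in\pp_{2n}$, and $h_{z,c}\to f$, $c\,\tau_zh_{z,c}\to g$
as $|z|\to\infty$, uniformly in $c$.
\end{lemma}

\begin{proof}
The degree of $h_{z,c}$ is at most $n+(n-1)$. Since $\tau_zs_z=1+s_z$,
\begin{equation}\label{th}
c\,\tau_zh_{z,c}=(1+s_z)^n\,g+c\,(-s_z)^n\,\tau_zf.
\end{equation}
The coefficients of $s_z$ are $O(|z|^{-1})$. Hence the first summands
in (\ref{h}) and (\ref{th}) tend to $f$ and to $g$ respectively. The
second summands tend to zero, because the coefficients of $s_z^n$ are
$O(|z|^{-n})$, while those of $\tau_{-z}g$ and $\tau_zf$ are
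$O(|z|^{n-1})$.
\end{proof}

For $k=1$, $c=1$ and $z=m\in\N$, the polynomial (\ref{h}) is just
$(1-t/m)^nf(t)+(t/m)^ng(t-m)$.

\section{Proof of Theorem~\ref{main}}\label{s3}

We first recall the standard category argument of Birkhoff.

\begin{lemma}\label{baire}
On a separable metrizable Baire topological vector space, every mixing
operator semigroup $\{T_z\}_{z\in G}$ is hereditarily hypercyclic.
\end{lemma}

\begin{proof}
Let $|z_m|\to\infty$. For each non-empty open $V$, the open set
$\bigcup_mT_{z_m}^{-1}(V)$ is dense by mixing. As $V$ runs through a
countable base, these sets have a common point, and such a point is
universal for $\{T_{z_m}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Call a pair $(u,v)\in X\times X$ attainable if $u_m\to u$ and
$T^mu_m\to v$ for some sequence $\{u_m\}_{m\in\N}$ in $X$. The
attainable pairs form a linear space $\Sigma$.

Let $|\lambda|=1$ and $x\in(T-\lambda I)^n(X)\cap\ker(T-\lambda I)^n$.
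Write $T=\lambda(I+A)$. Then $x=A^ny$ for some $y$ with $A^{2n}y=0$.
Take $k=1$. The polynomials $b_j(t)=\binom tj$, $0\leq j<2n$, form a
basis of $\pp_{2n}$, so we can define a linear map
$$
J:\pp_{2n}\to X,\qquad Jb_j=A^{2n-1-j}y.
$$
It is continuous because its domain is finite dimensional. We have
$\tau_1b_0=b_0$ and, by Pascal's rule, $\tau_1b_j=b_j+b_{j-1}$ for
$j\geq1$. Also $AJb_0=0$ and $AJb_j=Jb_{j-1}$ for $j\geq1$. Thus
$(I+A)J=J\tau_1$, and therefore $T^mJ=\lambda^mJ\tau_m$ for $m\in\N$.

Given $f,g\in\pp_n$, put $u_m=Jh_{m,\lambda^m}$. By Lemma~\ref{key},
$$
u_m\to Jf\quad\text{and}\quad
T^mu_m=J(\lambda^m\tau_mh_{m,\lambda^m})\to Jg.
$$
So $(Jf,Jg)\in\Sigma$. As $x=Jb_{n-1}$ and $b_{n-1}\in\pp_n$, both
$(x,0)$ and $(0,x)$ lie in $\Sigma$. By linearity,
\begin{equation}\label{sig}
\Lambda(T)\times\Lambda(T)\subseteq\Sigma.
\end{equation}

Now let $U,V\subseteq X$ be open and non-empty. Since $\Lambda(T)$ is
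dense, $U\times V$ contains an attainable pair. For the corresponding
sequence, $u_m\in U$ and $T^mu_m\in V$ for all large $m$. Hence $T$ is
mixing. The second assertion follows from Lemma~\ref{baire}.
\end{proof}

\section{Proof of Theorem~\ref{exist}}\label{s4}

Let $X$, $Y$, $R$ and $p$ be as in (\ref{exist}.1) and (\ref{exist}.2).
We shall embed $\pp$ densely in $X$ in such a way that the translations
extend to $X$. The next lemma is the usual biorthogonalization, compare
\cite[Lemmas~3.4 and~3.5]{shk}.

\begin{lemma}\label{bio}
There are $J\in L(\ell_1,X)$ with dense range, functionals $f_n\in X'$
and numbers $c_n>0$ such that $|f_n|\leq c_np$ and $f_n(Ja)=a_n$ for
all $n\in\Z_+$ and $a\in\ell_1$.
\end{lemma}

\begin{proof}
Let $\{U_n\}_{n\in\Z_+}$ be a base of non-empty open subsets of $Y$.
Let $\rho$ be an $\F$-norm defining the topology of $Y$; in particular,
$\rho$ is subadditive and $\rho(\mu y)\leq\rho(y)$ for $|\mu|\leq1$.
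The linear functionals on $X$ dominated by a multiple of $p$ form a
space $H\subseteq X'$. It is infinite dimensional, being the dual of
the infinite dimensional normed space $X/\ker p$. We choose $y_n\in Y$
and $f_n\in H$ recursively so that
$$
f_i(Ry_j)=\delta_{i,j},\qquad \rho(y_n)\leq2^{-n},\qquad
U_n\cap\spann\{y_0,\dots,y_n\}\neq\varnothing.
$$
At step $n$, take a non-zero $f\in H$ vanishing at $Ry_i$ for all
$i<n$. Since $R$ has dense range, $f\circ R\neq0$, so $f(Ru)\neq0$ for
some $u\in U_n$. For small $\epsilon>0$ the requirements are met by
$$
y_n=\epsilon\Bigl(u-\sum_{i<n}f_i(Ru)y_i\Bigr),\qquad
f_n=\frac{f}{\epsilon f(Ru)}.
$$

For $a\in\ell_1$, the series $\sum a_ny_n$ converges in $Y$, since
$\rho(a_ny_n)\leq2^{-n}$ for large $n$. If $\|a\|_1\leq\delta\leq1$,
then $\rho(\sum a_ny_n)\leq\sum\rho(\delta y_n)$, and the last sum
tends to $0$ with $\delta$ by dominated convergence. Hence
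$Ja=R(\sum a_ny_n)$ defines a continuous operator. Its range is dense
because the $y_n$ span a dense subspace of $Y$, and $f_n(Ja)=a_n$ by
biorthogonality.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{exist}$]
Relabel the objects of Lemma~\ref{bio} by multi-indices
$\alpha\in\Z_+^k$. Thus $J$ is defined on $E=\ell_1(\Z_+^k)$, whose
unit vectors we denote by $e_\alpha$. Write
$[\alpha]=\alpha_1+\dots+\alpha_k$, and let $\epsilon_j$ be the $j$-th
unit multi-index. Choose $d_m>0$ with
$d_m\sum_{[\beta]=m+1}c_\beta\leq2^{-m-1}$ for $m\in\Z_+$, and put
$$
B_jx=\sum_{\alpha\in\Z_+^k}d_{[\alpha]}f_{\alpha+\epsilon_j}(x)\,e_\alpha
\qquad(x\in X,\ 1\leq j\leq k).
$$
Then $\|B_jx\|_1\leq p(x)$, so $B_j\in L(X,E)$. For $z\in\K^k$ let
$B(z)=\sum_jz_jB_j$ and $D(z)=B(z)J\in L(E)$.

\smallskip
{\bf The group on $E$.} Identify $\pp$ with the dense subspace of
finitely supported elements of $E$ by setting
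$$
e_\alpha=d_0d_1\cdots d_{[\alpha]-1}\,\frac{t^\alpha}{\alpha!},
$$
the empty product being $1$. The vector $B_jJe_\alpha$ equals
$d_{[\alpha]-1}e_{\alpha-\epsilon_j}$ if $\alpha_j\geq1$, and is zero
otherwise. In other words, $B_jJ=\partial/\partial t_j$ on $\pp$. By
Taylor's formula, $e^{D(z)}=\tau_z$ on $\pp$. Since $\pp$ is dense,
$\{e^{D(z)}\}_{z\in\K^k}$ is an operator group on $E$.

If $U,V\subseteq E$ are open and non-empty, then for some $n$ there are
$f\in U\cap\pp_n$ and $g\in V\cap\pp_n$. By Lemma~\ref{key},
$h_{z,1}\in U$ and $e^{D(z)}h_{z,1}\in V$ when $|z|$ is large. So the
group is mixing, and by Lemma~\ref{baire} it is hereditarily
hypercyclic.

\smallskip
{\bf The group on $X$.} Let $W\subseteq L(X,E)$ be the Banach space of
linear maps $S:X\to E$ with finite norm $\sup_{p(x)\leq1}\|Sx\|_1$. We
define $T_z$ to be the exponential of $JB(z)$, written as
$$
T_z=I+JC(z),\quad\text{where}\quad
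C(z)=\sum_{m=1}^\infty\frac1{m!}D(z)^{m-1}B(z).
$$
Put $K=\max_j\|B_jJ\|$. The product $D(z)^{m-1}B(z)$ is a sum of $k^m$
monomials $z_{j_1}\cdots z_{j_m}$ with coefficients in $W$ of norm at
most $K^{m-1}$. Hence $C:\K^k\to W$ is the sum of an everywhere
absolutely convergent power series. In particular, $C$ is continuous,
and it is holomorphic if $\K=\C$. Since $J$ is linear and continuous,
it follows that $T_z\in L(X)$, that the maps $z\mapsto T_zx$ have the
stated regularity, and that
$$
T_wx-T_zx=J\bigl(C(w)-C(z)\bigr)x\to0\quad\text{as $w\to z$, uniformly
on $\{x:p(x)\leq1\}$}.
$$

Finally, $C(z)J=e^{D(z)}-I$, which gives
$$
T_zJ=Je^{D(z)}\qquad(z\in\K^k).
$$
As $J$ has dense range, this identity yields the remaining properties.
The operators $T_zT_w$ and $T_{z+w}$ agree on $J(E)$, hence everywhere,
and $T_0=I$. If $a$ is universal for $\{e^{D(z_m)}\}$, then $Ja$ is
universal for $\{T_{z_m}\}$. If $U,V\subseteq X$ are open and
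non-empty, then so are $J^{-1}(U)$ and $J^{-1}(V)$, and $T_z(U)$ meets
$V$ whenever $e^{D(z)}(J^{-1}(U))$ meets $J^{-1}(V)$. Thus
$\{T_z\}_{z\in\K^k}$ is a hereditarily hypercyclic and mixing group.
\end{proof}

\section{Concluding remarks}

Inclusion (\ref{sig}) was proved without assuming that $\Lambda(T)$ is
dense. It is Theorem~2.12 of \cite{shk}, through which the matrix
computation enters the results of that paper on generic, non-mixing and
dual hypercyclic operators. Their proofs therefore need no determinants
either. We have not revisited the remaining arguments of \cite{shk},
such as those on inductive limits and on weak topologies.

Our proof of Theorem~\ref{exist} bypasses the mixing criterion for
commuting tuples, \cite[Theorem~2.13]{shk}. That criterion also follows
from a variant of (\ref{h}).

\begin{proposition}
Let $A_1,\dots,A_k\in L(X)$ commute, and suppose that the exponential
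series of $z_1A_1+\dots+z_kA_k$ converge pointwise and define an
operator group $\{T_z\}_{z\in\K^k}$. If the spaces
$A_1^{n_1}\cdots A_k^{n_k}\bigl(\bigcap_j\ker A_j^{2n_j}\bigr)$,
$n\in\N^k$, span a dense subspace of $X$, then this group is mixing.
\end{proposition}

\begin{proof}
Let $x=A_1^{n_1}\cdots A_k^{n_k}y$, where $A_j^{2n_j}y=0$ for all $j$.
On the polynomials of degree less than $2n_j$ in each $t_j$, define $J$
by $J(t^\alpha/\alpha!)=\prod_jA_j^{2n_j-1-\alpha_j}y$. Then
$A_jJ=J\,\partial/\partial t_j$, whence $T_zJ=J\tau_z$. Moreover $x=Jf$
for $f=\prod_jt_j^{n_j-1}/(n_j-1)!$. For $|z|\geq e$ put
$$
h_z=f\prod_{j:\ |z_j|>\log|z|}(1-t_j/z_j)^{n_j}.
$$
Clearly $h_z\to f$ as $|z|\to\infty$. The polynomial $\tau_zh_z$ is a
product of $k$ polynomials, one in each variable. The coefficients of
the $j$-th factor are $O(|z_j|^{-1})$ if $|z_j|>\log|z|$, and
$O((\log|z|)^{n_j-1})$ otherwise. Since $|z_j|\geq|z|/\sqrt k$ for some
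$j$, we get $\tau_zh_z\to0$. Hence $(u_z,T_zu_z)$ tends to $(x,0)$ for
$u_z=Jh_z$, and to $(0,x)$ for $u_z=J\tau_{-z}h_{-z}$. Linearity and
density now give mixing, as in Section~\ref{s3}.
\end{proof}

\end{document}
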